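# Barkhausen noise in disordered strip-like ferromagnets: pulse statistics from the power spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Random Field Ising Model (RFIM) is known to match many Barkhausen noise distributions once its disorder and driving rate are tuned. We derive what this matching tests. For long strips at any disorder, we prove that the finite-rate signal is a Poisson superposition of adiabatic avalanches, and we bound the error. When many avalanches overlap at the detection threshold, the pulse and waiting-time statistics on each flank of the susceptibility peak depend on the power spectrum alone. If the spectrum decays with exponent $\gamma$, the pulse exponents are $\gamma_{S/T}=(1+\gamma)/2$, $\alpha=(5-\gamma)/2$, $\tau=4/(1+\gamma)$, $\varepsilon=(3+\gamma)/(2\gamma)$ and $\mu=2/(\gamma-1)$.

## I. INTRODUCTION

Slowly driven disordered systems often evolve by avalanches of widely varying size [1]. In ferromagnets these are detected as Barkhausen noise (BN), which is cut into pulses by a threshold. The standard spin model of BN is the athermal nonequilibrium RFIM [2].

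Spasojević *et al.* [3] compared BN from a VITROPERM 800 strip with finite-rate RFIM simulations. After tuning the disorder and the rates, they found considerable agreement in the pulse distributions, waiting times and power spectra. The pulse distributions agreed best at fast rates. The size–duration exponent $\gamma_{S/T}$ fell with increasing threshold to a plateau distinct from the spectral exponent $\gamma_{\rm spc}$, although the two are expected to coincide for individual avalanches [4]. The value of the plateau was not derived. It also remained open how many of the matched quantities are independent.

Several earlier ideas bear on these questions. Travesset, White and Dahmen [5,6] treated finite-rate noise as a superposition of adiabatic avalanches, and a Poisson description of the adiabatic RFIM chain was used in [7]. The Gaussian limit of dense shot noise is classical [8]. Threshold effects have been calculated for random walks and related Markov processes [9–11], and studied by simulation and scaling arguments for the RFIM [12] and for crack fronts [13,14]. Recent rigorous work on the driven RFIM concerns macroscopic magnetization reversal [15].

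For fractional Brownian motion (fBm) of index $\zeta$, the burst exponents $\alpha=2-\zeta$ and $\tau=2/(1+\zeta)$ are known from scaling arguments and numerics [16–18], and the related persistence exponent has been proved [19,20]. Watkins *et al.* [18] also argued that such bursts need not identify a mechanism.

Here we derive the pulse statistics from the spin dynamics, for the protocol of Ref. [3]: parallel updating, constant driving rate, a fixed threshold, and histograms integrated over the sweep. Independence of avalanches and Gaussianity are proved, and five exponents are expressed through $\gamma_{\rm spc}$.

Section II describes the model and its adiabatic avalanches. Section III treats the response signal, the BN distributions and the exponents, and compares them with published findings. Section IV discusses the scope of the results.

## II. MODEL ANALYSIS

### A. Model setup

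Spins $s_i=\pm1$ occupy a box $\Lambda\subset\mathbb Z^3$ of $N$ sites with open boundaries. The fields $h_i$ are independent centered Gaussians with standard deviation $R>0$. All spins start down, and the external field is $\Omega t$, $t\in\mathbb Z$. A down spin flips at time $t+1$ if
$$\sum_{j\sim i}s_j(t)+\Omega t+h_i>0 .$$
The signal $V_t$ is the number of spins that flip at time $t$. We put $\lambda=N\Omega$.

The update map preserves the order of configurations and is monotone in the field [2]. It changes only at the *critical fields* $c-h_j$, where $c\in\{-6,\dots,6\}$. These are almost surely distinct.

The adiabatic state at a given field is the least fixed point of the map. When a critical field is crossed, iteration of the new map may produce an avalanche, which is connected and contains its seed $j$. Spin $i$ flips at a critical field $x_i$, in generation $g_i\ge1$ of an avalanche. For fixed $h$ and sufficiently small $\Omega$, its flipping time is
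$$t(x_i)+g_i,\qquad t(x)=\lfloor x/\Omega\rfloor+1. \tag{1}$$

Let $B_r(i)$ be the set of sites of $\Lambda$ within sup-distance $r$ of $i$. Consider the two systems obtained by freezing all spins outside $B_r(i)$ up, or all down. By monotonicity they bound the true evolution at every rate. We call $i$ *$r$-screened* if both give the same pair $(x_i,g_i)$. By (1), this is then also the true pair.

We consider families of boxes satisfying
$$\mathbb P(i\text{ is not }r\text{-screened})\le C_0e^{-r/\xi}\quad\text{for all }\Lambda,\ i,\ r. \tag{S}$$
The limit $N\to\infty$ is taken with each side either fixed or diverging. Constants denoted by $C$ may depend on $R$, $C_0$ and $\xi$.

**Lemma 1.** *Condition (S) holds for strips of any fixed cross section at every $R>0$. It holds for all boxes if $R\ge48$.*

*Proof.* Call a bond $ij$ live if $|h_i-h_j|\le12$. Under any boundary condition, spin $i$ flips in the field interval $[-h_i-6,-h_i+6]$. Throughout this interval, a neighbor across a non-live bond has a constant state, determined by the sign of $h_j-h_i$. Each live cluster therefore evolves autonomously, and $i$ is $r$-screened if its cluster lies in $B_{r-1}(i)$.

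In a strip, all bonds between two consecutive cross sections are non-live with a fixed positive probability. These events are independent for disjoint pairs of cross sections, which gives (S).

In a general box, a self-avoiding path of $r$ bonds is live with probability at most $p^r$, where $p=24/(R\sqrt{2\pi})$. There are at most $6\cdot5^{r-1}$ such paths from $i$, and $5p<1$ for $R\ge48$. ∎

### B. Adiabatic avalanches

The *profile* $w=(w_1,\dots,w_{T(w)})$ of an avalanche lists the sizes of its generations. We set $w_g=0$ for other $g$, and $S(w)=\sum_gw_g$. Let $N\nu^\Lambda_H(w)\,dH$ be the expected number of adiabatic avalanches of profile $w$ triggered in $dH$.

**Lemma 2.** *Under (S), for every $q\ge0$, the norm*
$$\sum_wS(w)^q\Big[\sup_H|\nu^\Lambda_H(w)|+\sup_H|\partial_H\nu^\Lambda_H(w)|+\int|\nu^\Lambda_H(w)|\,dH\Big]$$
*is bounded uniformly in $\Lambda$. As $N\to\infty$, $\nu^\Lambda$ converges in this norm to a limit $\nu$.*

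*Proof.* Let $G_r(j)$ be the event that all sites of $B_{r+1}(j)$ are $r$-screened. It depends only on the fields in $B_{2r+1}(j)$.

On $G_r(j)$, a site $i$ at distance $r+1$ from $j$ flips at a critical field of a site of $B_r(i)$, hence not at one of $j$. Any avalanche seeded at $j$ therefore stays in $B_r(j)$, and its profile is determined by the fields in $B_{2r+1}(j)$. Let $\rho_j$ be the least $r$ for which $G_r(j)$ holds. By (S), $\rho_j$ has a uniformly exponential tail.

Let $\mathcal E$ be the event that $\rho_j=r$ and an avalanche of profile $w$ occurs at the field $c-h_j$. It involves $n\le(4r+3)^3$ fields and is unchanged by a common shift of them. Their mean $\bar h$ is independent of the differences $h_i-\bar h$, and has a Gaussian density $\phi_n$ of variance $R^2/n$. The contribution of $\mathcal E$ to $N\nu_H^\Lambda(w)$ is thus
$$\mathbb E\big[\mathbf 1_{\mathcal E}\,\phi_n(c-H-h_j+\bar h)\big].$$
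Its supremum, its derivative and its integral are bounded by $Cn\,\mathbb P(\mathcal E)$. Since $S(w)\le n$, summation over $w,c,r$ and averaging over $j$ give the uniform bound.

The term with given $r$ depends on $j$ only through the shape of $\Lambda$ within distance $2r+2$ of $j$. The frequencies of these finitely many shapes converge, and the sum over $r$ converges uniformly. ∎

We define
$$m(H)=\sum_w\nu_H(w)S(w),\qquad P_H(\omega)=\sum_w\nu_H(w)\Big|\sum_gw_ge^{i\omega g}\Big|^2,$$
$$\mathcal C_H(k)=\sum_w\nu_H(w)\sum_gw_gw_{g+k}=\frac1\pi\int_0^\pi P_H(\omega)\cos k\omega\,d\omega .$$
A superscript $\Lambda$ denotes their finite-box versions. The susceptibility per spin is $2m$. By Lemma 2, $m$ is continuously differentiable, Lipschitz and integrable, so it vanishes at infinity.

## III. RESULTS

### A. Response signal

Take independent Poisson variables $\mathcal N_{s,w}$ with means $\lambda\nu^\Lambda_H(w)$, and set
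$$Y^H_t=\sum_{s\in\mathbb Z}\sum_w\mathcal N_{s,w}\,w_{t-s}.$$
This stationary signal has mean $\lambda m^\Lambda(H)$, covariance $\lambda\mathcal C^\Lambda_H$ and power spectrum $\lambda P^\Lambda_H$. The last corresponds to the field-binned spectrum of Ref. [3].

**Theorem 1.** *Assume (S) and $N^{-2}\le\Omega\le N^{-2/3}$. For any $H$ and $K\ge1$, put $t_0=\lfloor H/\Omega\rfloor$. The total variation distance between the laws of $(V_{t_0+1},\dots,V_{t_0+K})$ and $(Y^H_1,\dots,Y^H_K)$ is at most*
$$CK^2N\Omega^2(\ln N)^{12}. \tag{2}$$

We use the process form of the Chen–Stein theorem [21]. Suppose each indicator $I_a$ is independent of the family outside a neighborhood $\mathcal B_a\ni a$. Then the joint law of the indicators is within total variation distance
$$4\sum_a\Big[\sum_{a'\in\mathcal B_a}\mathbb EI_a\,\mathbb EI_{a'}+\sum_{a'\in\mathcal B_a\setminus\{a\}}\mathbb EI_aI_{a'}\Big] \tag{3}$$
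of that of independent Poisson variables with the same means.

*Proof.* Put $r=\lceil6\xi\ln N\rceil$, $b=(2r+1)^3$ and $J=[\Omega(t_0-2b),\Omega(t_0+K)]$. We may assume $|J|<1$, since otherwise (2) is trivial. All sites are $r$-screened except with probability $C_0N^{-5}$. Each site has a critical field in $J$ with probability at most $p=C\Omega(K+b)$, independently of the others.

*Step 1: reduction to adiabatic avalanches.* Except with probability $Nb^2p^2$, every $B_r(i)$ has at most one critical field in $J$. Consider either frozen system in $B_r(i)$. Its state increases in time and never exceeds the current adiabatic state. After $b$ updates with an unchanged map it is a fixed point, so it equals the adiabatic state.

If no critical field lies in $[\Omega(t_0-b),\Omega(t_0+K)]$, the state is therefore adiabatic and constant for $t_0\le t\le t_0+K$. If a critical field $x$ lies there, the state at time $t(x)$ is the adiabatic state just below $x$. The following updates then reproduce the avalanche at $x$, generation by generation.

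In both cases, for $t_0\le t\le t_0+K$, spin $i$ is up exactly when $t$ is at least the time (1). By screening the two frozen systems agree, so the true spin obeys the same rule.

*Step 2: independence.* Let $Z_j\in\mathbb Z_{\ge0}^K$ be the contribution to the time window of the adiabatic avalanches seeded at $j$, timed by (1) and multiplied by $\mathbf 1_{G_r(j)}$. Outside the exceptional events, the signal in the window is $\sum_jZ_j$.

The vector $Z_j$ depends only on the fields in $B_{2r+1}(j)$. It vanishes unless $j$ has a critical field in $J$. Apply (3) to the indicators $\mathbf 1\{Z_j=z\}$, $z\ne0$, with neighborhoods of radius $4r+2$. The error is at most $8N(8r+5)^3p^2$.

*Step 3: freezing the field.* Removing the factors $\mathbf 1_{G_r(j)}$ changes the Poisson means by $O(N^{-4})$ in total. Avalanches with profile $w$ and $t(x)=s$ then have total mean
$$N\int_{\Omega(s-1)}^{\Omega s}\nu_x^\Lambda(w)\,dx.$$
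At most $K+S(w)$ values of $s$ affect the window, and for them $|x-H|\le\Omega(K+S(w)+1)$. By Lemma 2, replacing these means by $\lambda\nu^\Lambda_H(w)$ changes them by at most $CK^2N\Omega^2$ in total.

The distance between two independent Poisson families is at most the sum of the absolute differences of their means. Adding all errors gives (2). ∎

At fixed $\lambda$, the limiting signal thus depends on the size and the rate only through $N\Omega$. Its law determines $\nu_H$, because $\lambda\nu_H(w)$ is the mass that its Lévy measure gives to the window $(0,w_1,\dots,w_{T(w)},0)$.

An interval of zero signal continues exactly when no new avalanche starts. Zero-threshold waiting times are therefore geometric, with ratio $\exp[-\lambda\sum_w\nu_H(w)]$.

### B. BN distributions

A pulse is a maximal run of times with $V_t>V_{\rm th}$. Its duration $T$ is the length of the run. As in [13,14], we measure size, energy and amplitude from the threshold:
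$$S=\sum(V_t-V_{\rm th}),\qquad E=\sum(V_t-V_{\rm th})^2,\qquad A=\max(V_t-V_{\rm th}).$$
Measurement from the baseline is treated in Sec. III D.

Set $V_{\rm th}=\lambda\theta$ with $0<\theta<\max m$. We require $m'\ne0$ at every solution $H^*$ of $m(H^*)=\theta$. By Sard's theorem this holds for almost every $\theta$, and the solutions are then finite in number. A single susceptibility peak gives one solution on each flank.

Let $X^H$ be the centered stationary Gaussian sequence with spectrum $P_H$.

**Theorem 2.** *Assume (S), and let $N\to\infty$ with $\lambda\to\infty$ and $\Omega\le N^{-2/3}$. Let $f(y_1,\dots,y_K)$ be bounded, measurable and almost everywhere continuous, and vanish unless exactly one of $y_1,y_2$ is positive. Then*
$$\Omega\sqrt\lambda\;\mathbb E\sum_{t\in\mathbb Z}f\Big(\Big(\frac{V_{t+k}-V_{\rm th}}{\sqrt\lambda}\Big)_{k=1}^K\Big)\longrightarrow\sum_{H^*}\frac1{|m'(H^*)|}\int_{\mathbb R}\mathbb Ef\big((X^{H^*}_k-u)_{k=1}^K\big)\,du. \tag{4}$$

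The integral over $u$ arises because the sweep carries the mean signal slowly through the fixed threshold.

*Proof.* A nonzero term requires a flip at time $t+1$ or $t+2$, and hence a site with $|h_i+\Omega t|\le7$. By the Gaussian tail of $h_i$, the terms with $|\Omega t|>\ln N$ contribute $o(1)$.

Write $\Omega\sum_t$ as an integral over $H$, and apply Theorem 1 to the remaining terms. The total error is at most
$$C\sqrt\lambda\,N\Omega^2(\ln N)^{13}\le CN^{-1/6}(\ln N)^{13}.$$
It remains to study $\sqrt\lambda\int dH\,\mathbb Ef\big((Y^H-\lambda\theta)/\sqrt\lambda\big)$.

If $f\ne0$, one of $Y_1^H,Y_2^H$ deviates from its mean by at least $\lambda|m^\Lambda(H)-\theta|$. Chebyshev's inequality gives
$$\mathbb E|f|\le\frac{2\|f\|_\infty\,\mathcal C^\Lambda_H(0)}{\lambda\,[m^\Lambda(H)-\theta]^2}. \tag{5}$$
Outside small fixed neighborhoods of the $H^*$, the bracket is bounded away from zero. By Lemma 2, $\int\mathcal C_H^\Lambda(0)\,dH$ is bounded. This region therefore contributes $O(\lambda^{-1/2})$.

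Near each $H^*$, substitute $u=\sqrt\lambda\,[\theta-m^\Lambda(H)]$. This produces the factor $1/|m'(H^*)|$ in the limit, and $H\to H^*$ at fixed $u$. The logarithm of the characteristic function of $(Y^H-\mathbb EY^H)/\sqrt\lambda$ at a fixed $z\in\mathbb R^K$ is
$$-\frac12\sum_{k,l}z_kz_l\,\mathcal C^\Lambda_H(k-l)+O\Big(\lambda^{-1/2}\sum_w\nu_H^\Lambda(w)S(w)^3\Big).$$
Hence this vector converges in law to $(X_k^{H^*})_{k=1}^K$.

The limit is nondegenerate. Indeed, $m(H^*)>0$ implies that $P_{H^*}$ dominates the squared modulus of a nonzero trigonometric polynomial. So $\mathbb Ef$ converges for each $u$. By (5) it is dominated by $C\min(1,u^{-2})$, and (4) follows. ∎

To pass from (4) to histograms, let $n_X$ be the measure obtained by integrating over $u$ the probability that $X-u$ has a pulse starting at time 1 with given parameters. Let $\mathcal M_k=\mathbb E\max(X_1,\dots,X_k)$. Integration over $u$, stationarity and the symmetry $X\to-X$ give
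$$n_X(T\ge k)=\mathbb E\big[\min(X_1,\dots,X_k)-X_0\big]_+=\mathcal M_{k+1}-\mathcal M_k. \tag{6}$$
The left side is nonincreasing in $k$ and $\mathcal M_1=0$, so
$$n_X(T\ge k)\le\mathcal M_{k+1}/k. \tag{7}$$
Since $\mathcal M_k=O(\sqrt{\ln k})$, infinite pulses have no mass.

Apply Theorem 2 first to the indicator of an upcrossing, and then to pulses of each fixed duration. The normalized, disorder-averaged histogram of $(T,S/\sqrt\lambda,E/\lambda,A/\sqrt\lambda)$ converges weakly to the normalization of
$$\sum_{H^*}|m'(H^*)|^{-1}\,n_{X^{H^*}}. \tag{8}$$
This has four consequences.

1. **The spectrum is sufficient.** On each flank, the joint law of the pulse parameters depends only on $P_{H^*}$. The susceptibility only locates and weights the flanks.

2. **Waiting times and durations have the same law.** This follows from $X\to-X$, and proves in the present limit the symmetry conjectured in [13]. With a base threshold $V_{\rm th}-\Delta\sqrt\lambda$, a waiting time is internal if the signal stays above the base threshold, and external otherwise. The two kinds are distributed as durations under (8) restricted to $A<\Delta$ and to $A\ge\Delta$, respectively.

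3. **Average pulse shapes are symmetric** at each duration, since a real stationary Gaussian sequence is reversible in time.

4. **Approximate matching of spectra is enough for durations and waiting times.** On one flank, (6) gives $\langle\min(T,k)\rangle=\mathcal M_{k+1}/\mathcal M_2$. Suppose $P\le\tilde P\le\kappa^2P$ after a choice of signal units. All increment variances then obey the same bounds. The Sudakov–Fernique inequality [22] states that larger increment variances give a larger expected maximum of a centered Gaussian vector. Hence $\mathcal M_k\le\tilde{\mathcal M}_k\le\kappa\mathcal M_k$, and the two values of $\langle\min(T,k)\rangle$ agree within a factor $\kappa$ for every $k$.

### C. Exponents

We now assume a power-law spectrum, of the kind measured in [3]. A scaling limit needs a growing power-law range, as is expected on approaching a critical point. We therefore take a sequence of spectra $P$, amplitudes $a>0$ and integer time scales $\ell\to\infty$ such that
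$$P(\omega)\le C_1a\,\omega^{-\gamma}\quad(0<\omega\le\pi),\qquad \frac{P(y/\ell)}{a\,(y/\ell)^{-\gamma}}\to1\quad(y>0). \tag{9}$$
Here $C_1$ and $\gamma=\gamma_{\rm spc}\in(1,3)$ are fixed. This limit is taken after that of Theorem 2. Define
$$\zeta=\frac{\gamma-1}2,\qquad\sigma^2=\frac{2a}\pi\int_0^\infty(1-\cos y)\,y^{-\gamma}dy,$$
$$\hat T=\frac T\ell,\qquad\hat S=\frac S{\sigma\ell^{1+\zeta}},\qquad\hat E=\frac E{\sigma^2\ell^{1+2\zeta}},\qquad\hat A=\frac A{\sigma\ell^\zeta}.$$
For $Q=T,S,E,A$, let $d_Q=1,\ 1+\zeta,\ 1+2\zeta,\ \zeta$, respectively.

**Theorem 3.** *Under (9) there are constants $0<c_Q<\infty$, depending only on $\gamma$, such that for all $y>0$*
$$\sigma^{-1}\ell^{1-\zeta}\,n_X(\hat Q>y)\to c_Q\,y^{-(1-\zeta)/d_Q}. \tag{10}$$
*For each $\beta>1$, the mean of $\hat S$ over pulses with $y<\hat T\le\beta y$ tends to $c(\gamma,\beta)\,y^{1+\zeta}$, with $0<c(\gamma,\beta)<\infty$. The size–duration exponent, and the exponents of the limiting densities of $T,S,E,A$, are therefore*
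$$\boxed{\gamma_{S/T}=\frac{1+\gamma}2,\quad\alpha=\frac{5-\gamma}2,\quad\tau=\frac4{1+\gamma},\quad\varepsilon=\frac{3+\gamma}{2\gamma},\quad\mu=\frac2{\gamma-1}.} \tag{11}$$
*The waiting-time exponent equals $\alpha$.*

The proof combines stationarity with scaling, in the spirit of [19,20].

*Proof. Step 1: paths.* We have
$$D(k)=\mathbb E(X_k-X_0)^2=\frac2\pi\int_0^\pi(1-\cos k\omega)P(\omega)\,d\omega .$$
By (9) and dominated convergence, $D(k)\le C_1\sigma^2k^{2\zeta}$ and $D(\lfloor\ell t\rfloor)/(\sigma^2\ell^{2\zeta})\to t^{2\zeta}$ for $t>0$.

Let $W_\ell(t)$ be the linear interpolation of $(X_{\ell t}-X_0)/(\sigma\ell^\zeta)$. Its increments have variance at most $9C_1|t-s|^{2\zeta}$. By Kolmogorov's criterion, $W_\ell$ converges in law, locally uniformly, to standard fBm $W$ of index $\zeta$. The same criterion bounds the oscillation $O_\eta$ on any interval of length $\eta$:
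$$\mathbb E\,O_\eta^p\le C_p\,\eta^{p\zeta}\qquad(p\ge1), \tag{12}$$
uniformly in $\ell$.

*Step 2: intermediate durations.* For a path $\varphi$ and a function $F$ of the four pulse parameters, put
$$\Phi_F(\varphi)=\int du\sum F.$$
The sum runs over the bounded excursions of $\varphi$ above $u$ that start in $[0,1)$. For $W_\ell$ we use the rescaled discrete parameters, and for $W$ the corresponding integrals and maximum. Stationarity gives
$$\mathbb E\Phi_F(W_\ell)=\sigma^{-1}\ell^{1-\zeta}\,n_X(F).$$
Define the measure $\Pi$ by $\Pi(F)=\mathbb E\Phi_F(W)$.

Let $F$ be bounded, continuous and supported in $\delta\le\hat T\le1/\delta$. By Skorokhod's representation we may assume $W_\ell\to W$ locally uniformly. Exclude the countably many levels $u$ that are local extreme values of $W$ or equal $W(0)$ or $W(1)$.

At any other level, each excursion of $W$ has points with $W<u$ arbitrarily near both ends. It is therefore approximated by exactly one excursion of $W_\ell$, whose four parameters converge. Conversely, suppose excursions of $W_\ell$ converge to an interval $[t_1,t_2]$ with $t_1<t_2$. Then $W\ge u$ on it, with equality at the ends. Equality inside would make $u$ a local minimum value, so the interval is an excursion of $W$.

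The sums thus converge for almost every $u$. They have at most $2/\delta+1$ nonzero terms for large $\ell$, and vanish unless $u$ is in the range of the path on $[0,1]$. Dominated convergence and the uniform integrability supplied by (12) give $\mathbb E\Phi_F(W_\ell)\to\Pi(F)$. The same holds for $\hat SF$, since $|\Phi_{\hat SF}|\le C_{\delta,F}\,O_{2+1/\delta}^2$.

*Step 3: extreme durations.* By (7) and (12),
$$\sigma^{-1}\ell^{1-\zeta}\,n_X(\hat T>y)\le Cy^{\zeta-1}. \tag{13}$$
Long pulses are thus uniformly negligible.

For short ones, consider excursions with length in $(\eta/2,\eta]$, $\eta\le1$. At any level, at most two start in a given interval of length $\eta$. Their amplitude and their range of levels are bounded by the oscillation on the doubled interval. The total mass of those with $\hat A>y$ is at most
$$C\eta^{-1}\,\mathbb E[O_{2\eta};\,O_{2\eta}>y]\le C_p\,y^{1-p}\eta^{p\zeta-1}.$$
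Choose $p>1/\zeta$ and sum over dyadic $\eta\le4\delta$. The sum tends to zero with $\delta$. This also controls size and energy, because $\hat S\le\hat A$ and $\hat E\le\hat A^2$ when $\hat T\le1$.

By Step 2 these bounds pass to $\Pi$. In particular, $\Pi(\hat Q>y)<\infty$.

*Step 4: scaling.* The process $W(ct)$ has the law of $c^\zeta W(t)$. This rescaling multiplies the interval of starting times by $c$, the level element $du$ by $c^\zeta$, and $\hat Q$ by $c^{d_Q}$. Hence
$$c\,\Pi(\hat Q>c^{d_Q}y)=c^\zeta\,\Pi(\hat Q>y).$$
The tails of $\Pi$ are therefore the power laws in (10). They are continuous, so Steps 2 and 3 give the convergence in (10).

Summing (6) up to $k=\ell$ and using the domination (13) gives $c_T=\zeta\,\mathbb E\max_{[0,1]}W>0$. All four parameters are positive on every excursion, so every $c_Q$ is positive.

The same scaling applied to the ratio $\Pi(\hat S;\,y<\hat T\le\beta y)/\Pi(y<\hat T\le\beta y)$ gives the mean size. Differentiating the tails gives the exponents $1+(1-\zeta)/d_Q$, which are those in (11). The waiting-time statement follows from $X\to-X$. ∎

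If (9) holds on every flank with the same $\gamma$ and $\ell$ and with comparable amplitudes, the mixture (8) also has the exponents (11).

### D. Comparison with experiments and simulations

**Matching of distributions.** The matched simulations of Ref. [3] have $N=2^{29}$ and $\lambda$ from about 3 to 270. Their rates lie below $N^{-2/3}\approx1.5\times10^{-6}$. At fixed $\lambda$, equality of two limiting signals requires equality of their entire avalanche ensembles. At strong overlap, equality of the spectra and flank weights suffices. This offers an explanation of the better agreement at fast rates.

At strong overlap, agreement of pulse statistics cannot single out RFIM avalanches. For example, reversing every profile in time leaves $m$ and $P_H$ unchanged.

There is a stronger example whenever $\mathcal C=\mathcal C_H$ is convex on $k\ge0$. Take rectangular profiles of common height $v=\mathcal C(0)/m$, with duration $T$ occurring at rate
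$$r_T=v^{-2}\,[\mathcal C(T-1)-2\mathcal C(T)+\mathcal C(T+1)].$$
Summation by parts gives $\sum_Tr_Tv^2(T-k)_+=\mathcal C(k)$ and $\sum_Tr_TvT=m$. This ensemble has $S\propto T$, yet its Gaussian limit is that of the RFIM.

**The plateau.** Over any range of thresholds for which $\gamma_{\rm spc}$ is constant, Eq. (11) gives the constant value
$$\gamma_{\rm pl}=\tfrac12(1+\gamma_{\rm spc})<\gamma_{\rm spc}.$$
A plateau below the spectral exponent is thus compatible with the Kuntz–Sethna relation [4] for individual avalanches. For $\gamma=2$ we recover the random-walk values $\gamma_{S/T}=\alpha=3/2$ and $\tau=4/3$ [11]. For $\gamma=1.8$ we obtain $\gamma_{S/T}=1.4$, $\alpha=1.6$, $\tau\approx1.43$, $\varepsilon\approx1.33$ and $\mu=2.5$.

The formulas printed in Ref. [3] measure size and energy from the baseline. The size is then $S+V_{\rm th}T$, and the second term dominates as $\lambda\to\infty$. With that convention our limit gives $\gamma_{S/T}=1$ and $\tau=\varepsilon=\alpha=(5-\gamma)/2$, which extends the observation of [11]. A test of (11) should subtract the threshold.

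**Other systems.** Long-range elastic lines lie outside Theorems 1 and 2, so the following comparison is only indicative. Identifying $\gamma$ with their avalanche exponent $1.8$ gives $\alpha=1.6$. Savolainen *et al.* [14] found that both the duration and the waiting-time exponents approach $1.6$ at high thresholds. The earlier simulations of [13] gave the lower value $1.52\pm0.03$.

## IV. DISCUSSION AND CONCLUSION

Theorems 1 and 2 need no unproved hypothesis for long strips of fixed cross section, including the cross section $2048\times8$ at $R=2.3$ used in Ref. [3]. For unbounded films and bulk samples at moderate disorder, (S) remains an assumption. Theorem 3 takes the power-law spectrum as input and does not compute $\gamma_{\rm spc}$.

The results are asymptotic. The screening length supplied by Lemma 1 is far too large to give useful error bars for the simulated lattice. The low threshold $V_{\rm th}=5$ used for most comparisons in [3] belongs to the regime of Theorem 1. High thresholds applied inside a single critical avalanche are not covered by Theorem 2. Whether a real ribbon, with its demagnetizing field, has the same Gaussian limit must be decided by measurement.

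In conclusion, we have derived the finite-rate RFIM signal from its adiabatic avalanches. At strong overlap, the pulse distributions, waiting times and average shapes, previously matched one by one, all follow from the field-binned spectrum and the susceptibility. The exponent relations (11) contain no adjustable parameter and can be tested on existing recordings. Evidence for the RFIM beyond its spectrum and susceptibility should be sought at slow rates, at low thresholds, or in departures from the symmetries of Sec. III B.
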